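\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}
\newcommand{\bV}{\mathbf V}
\newcommand{\RBA}{R_{\rm BA}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Buffer-Aided Link Selection Nearly Achieves the Capacity of Time-Division Relay Networks of Any Size and Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a Gaussian fading network with one source, one destination, and any number of half-duplex relays with buffers. The links may form an arbitrary graph, cycles included. In each time slot, at most $m$ nodes are selected for transmission on the basis of the channel gains. Let $L$ be the average of $\log(1+\mathrm{SNR})$, where SNR is the largest link signal-to-noise ratio in a slot. For $m=1$, we prove that no cooperative strategy exceeds the rate of buffer-aided decode-and-forward relaying, with adaptive link selection and superposition coding, by more than $\log(L+5)+6$ nats. We also give networks in which this protocol loses at least $\log L-3/2$ nats. Its worst-case loss is therefore $\log\log\mathrm{SNR}$ up to an additive constant, whatever the number of nodes. For every $m$, we determine the capacity to within $m[\log(m^2(L+8m))+4]$ nats by a max-min formula that values each cut by its strongest square subchannel. Earlier approximations for general topologies have gaps that grow with the number of nodes. They rest on the cut-set bound, which in these networks can be too large by a factor approaching two. Our results follow from a new upper bound, proved by applying reverse hypercontractivity to the transcript of the whole network at a continuum of resolutions.
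\end{abstract}

\section{Introduction}
A relay with a buffer need not forward a packet right after receiving it. The network can then use, in each slot, the link that is currently most valuable. For a single half-duplex relay, this idea was developed in \cite{ZSP} for adaptive rates and in \cite{ZS} for fixed and mixed rates, where it doubles the diversity order. It has also been applied to networks with many relays \cite{KCT,IKS,ZJS}.

These protocols are designed within the class of decode-and-forward (DF) schemes. They discard what is heard by the nodes that are not addressed, which in a large network is almost everything that is heard. Those nodes could instead amplify, quantize, exchange, and combine their observations. We determine how much all such strategies can gain.

\subsection{Background and Related Work}
For one relay without a direct link, a converse is available \cite{State}. For several relays, the buffer-aided literature gives achievable rates, and \cite{ZJS} lists the capacity as unknown even for a relay selection network.

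The general tool for bounding the loss of a protocol is the cut-set bound. In a Gaussian network with $N$ nodes, it can be achieved to within $O(N)$ nats \cite{ADT,NNC}, also with half-duplex nodes \cite{CTKS}. Coarser quantization reduces the gap to $O(\log N)$ for diamond networks \cite{CO} and, more generally, for networks whose minimum cuts have bounded rank \cite{KOE}. With $m$ transmitters per slot, the method of \cite{KOE} gives a gap of $O(m\log N)$. Guarantees for using a few relays of a diamond network likewise carry a $\log N$ term \cite{NOF}. A gap independent of $N$ is known for the symmetric diamond network \cite{ND}. To our knowledge, no such result exists for arbitrary topologies under time division.

Bounds tighter than the cut-set bound are known for the relay channel \cite{WO,LO,EGN} and for the two-relay primitive diamond channel \cite{WOPS,GLL}. The closest to our work is that of Liu and \"Ozg\"ur \cite{LO}, which builds on \cite{LHV}. They use Borell's reverse hypercontractivity \cite{Borell} to show that a less noisy copy of a relay's observation nearly predicts the relay's message. We take this one-step inequality from them. In their setting, a single relay speaks once to the destination. In ours, each relay transmission is itself a noisy broadcast, which other relays can process and send back. We also use the product structure of blackboard protocols, familiar from distributed estimation \cite{BGMNW}. A wireless network does not have this structure. Our main step is to show that it has it approximately, with an error that does not depend on $N$.

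\subsection{Contributions}
With $L$ denoting the average logarithm of one plus the largest link SNR, we obtain the following results.
\begin{itemize}
\item We prove an upper bound for arbitrary protocols in networks of arbitrary topology. The number of nodes does not appear in it (Theorem~\ref{th:main}).
\item With one transmitter per slot, the worst-case loss of buffer-aided DF relaying is $\log L+O(1)$ (Theorem~\ref{th:df}). For constant gains we also bound the relative loss, which remains informative for long routes (Corollary~\ref{co:rel}).
\item With $m$ transmitters per slot, including interference among them, we determine the capacity to within $O(m\log(m(L+1)))$ (Theorem~\ref{th:m}).
\item For statistically identical relays, selecting the single best link is within $\log(L+8)+4$ nats of capacity, even if the relays can talk to each other (Corollary~\ref{co:ml}). With equal link gains, the cut-set bound suggests that many relays remove the half-duplex loss of time division. We show that they do not.
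\end{itemize}

\subsection{Organization}
Section~\ref{s:model} describes the model and two benchmark schemes, and Section~\ref{s:ub} states the upper bound. Sections~\ref{s:one} and \ref{s:many} treat one and several transmitters per slot. Section~\ref{s:ex} gives examples, and Section~\ref{s:con} concludes. The longer proofs are in the Appendix.

\section{System Model and Benchmark Schemes}\label{s:model}
Logarithms are natural, and rates are in nats per slot.

\subsection{Channel Model}
The network has $N$ nodes, among them a source $\cS$ and a destination $\cD$. In slot $t$, a set $\cT_t$ of at most $m$ nodes transmits. These nodes receive nothing, and each node $i\notin\cT_t$ observes
\begin{equation}
Y_i(t)=\sum_{j\in\cT_t}h_{ij}(t)X_j(t)+Z_i(t),
\end{equation}
where the $Z_i(t)$ are independent $\CN(0,1)$ variables. The matrices $\bH(t)=[h_{ij}(t)]$, with $h_{ii}(t)=0$, are independent and identically distributed over time. Their entries may have any joint distribution, so constant gains and missing links are included. We define
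\begin{equation}
S(t)=1+\max_{i,j}|h_{ij}(t)|^2,\qquad L=E\{\log S(t)\},
\end{equation}
and assume $L<\infty$.

\subsection{Protocols and Capacity}
A protocol of length $n$ and rate $R$ conveys a message $M$ that is uniform over $\lceil e^{nR}\rceil$ values. The \emph{environment} $\cE$ consists of $\bH(1),\dots,\bH(n)$ and any shared randomness. It is independent of $M$ and of the noise, and all nodes know it in advance.

The sets $\cT_t$ are arbitrary functions of $\cE$. The symbol $X_j(t)$ is an arbitrary function of $\cE$, of the earlier observations of node $j$, and of $M$ if $j=\cS$. Transmit powers are absorbed into the gains, so we require
\begin{equation}\label{eq:power}
E\{|X_j(t)|^2\mid \bH(1),\dots,\bH(n),\cT_1,\dots,\cT_n\}\le1 .
\end{equation}
The destination forms an estimate $\hat M$ from $\cE$ and its observations. The capacity $C$ is the supremum of the rates for which $\Pr\{\hat M\ne M\}\to0$ is possible as $n\to\infty$.

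\begin{remark}
As in \cite{ZS}, the schedule may depend on the SNRs, on coin flips, and on queue lengths determined by them. It may not depend on the content of the data, so signaling through the schedule itself \cite{Kramer} is excluded. Our upper bounds use only the marginal law of $\bH(t)$ and thus also hold for block fading. Our schemes select links from the current gains alone.
\end{remark}

\subsection{Cuts and Potentials}
A \emph{cut} is a set $\cA$ of nodes with $\cS\in\cA$ and $\cD\notin\cA$. A \emph{potential} is a vector $\theta\in[0,1]^N$ with $\theta_\cS=1$ and $\theta_\cD=0$. It defines the cuts
\[
\cA_v=\{i:\theta_i>v\},\qquad 0\le v<1 .
\]
A \emph{policy} $\sigma$ is a possibly randomized rule for choosing an action from the current gains. The next lemma follows the approach of \cite{CTK}.

\begin{lemma}\label{le:minimax}
Let $\Gamma_\sigma(\cA)$ be finite, submodular in $\cA$, and affine under mixing of policies. Then
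\begin{equation}\label{eq:minimax}
\sup_\sigma\min_{\cA}\Gamma_\sigma(\cA)=\min_\theta\sup_\sigma\int_0^1\Gamma_\sigma(\cA_v)\,dv .
\end{equation}
\end{lemma}
\begin{proof}
The integral is the Lov\'asz extension of $\Gamma_\sigma$, so it is convex and continuous in $\theta$ \cite{Lovasz}. Its minimum over $\theta$ is $\min_\cA\Gamma_\sigma(\cA)$. The potentials form a compact convex set, and the minimax theorem \cite{Fan} applies.
\end{proof}

\subsection{Benchmark 1: Buffer-Aided DF Relaying}
Let $m=1$. A policy selects a transmitter $j$ and assigns disjoint power intervals $J_i\subset[0,1]$ to some receivers, with lower intervals going to stronger receivers. Superposition coding then delivers separate data to node $i$ at rate
\begin{equation}\label{eq:layer}
r_{ij}=\int_{J_i}\frac{dz}{z+|h_{ij}|^{-2}} .
\end{equation}
All other $r_{ij}$ are zero. Each receiver stores its data until it is selected in turn. The averages $E\{r_{ij}\}$ are achievable link rates \cite{LG}, and routing along a maximum flow achieves
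\begin{equation}
\RBA=\sup_\sigma\min_\cA\sum_{j\in\cA,\,i\notin\cA}E\{r_{ij}\}\le C .
\end{equation}
For a three-node chain, this is the fixed-power protocol of \cite{ZSP}. Cut functions of graphs are submodular, so Lemma~\ref{le:minimax} gives
\begin{equation}\label{eq:dual}
\RBA=\min_\theta\sup_\sigma\sum_{i,j}(\theta_j-\theta_i)^+E\{r_{ij}\}.
\end{equation}

\subsection{Benchmark 2: Quantization at Selected Receivers}
Here a policy selects the transmitters $\cT$ and a disjoint set $\cR$ of receivers. The other nodes discard their observations.

\begin{lemma}\label{le:nnc}
For every $\omega>0$, we have $C\ge\sup_\sigma\min_\cA\Gamma_\sigma(\cA)$, where
\begin{align}
\Gamma_\sigma(\cA)=E\Big\{&\log\det\Big(\bI+\frac{\bH_\cA\bH_\cA^*}{1+\omega}\Big)\nonumber\\
&-|\cR\cap\cA|\log(1+1/\omega)\Big\}\label{eq:nnc}
\end{align}
and $\bH_\cA$ is the gain matrix from $\cT\cap\cA$ to $\cR\setminus\cA$. The function $\Gamma_\sigma$ is submodular.
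\end{lemma}
\begin{proof}
In a memoryless network with independent inputs $X_i$ and test channels $p(\hat y_i|y_i)$, noisy network coding \cite[Theorem 1]{NNC} achieves the minimum over cuts of
\[
I(X_\cA;\hat Y_{\cA^c},Y_\cD|X_{\cA^c})-I(Y_\cA;\hat Y_\cA|X,\hat Y_{\cA^c},Y_\cD),
\]
where $X$ denotes all inputs. Include $(\bH,\cT,\cR)$ in the output of every node. Use $\CN(0,1)$ inputs, switched off outside $\cT$, with codebooks drawn from the shared randomness. Let $\hat Y_i$ be the observation plus independent $\CN(0,\omega)$ noise for $i\in\cR$, and zero otherwise. This gives \eqref{eq:nnc}. For fixed $(\bH,\cT,\cR)$, the expression in braces differs by a modular function from the joint entropy $h(\hat Y_{\cR\setminus\cA},X_{\cT\setminus\cA})$, which is submodular.
\end{proof}

\section{An Upper Bound Independent of the Network Size}\label{s:ub}
The cut-set bound lets all nodes on the destination side pool their observations for free. We replace them by one auxiliary observation of the source-side inputs, with noise covariance $\Sigma_t$. Each listener is then charged according to its strength relative to that observation.

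\begin{theorem}\label{th:main}
Let $0<\delta\le1$ and $K=L+\log(1/\delta)+8m$. For every sequence of protocols with rate $R$ and vanishing error probability, there are variables $a_{i,t}\ge0$, determined by $\cE$, that satisfy
\begin{equation}\label{eq:budget}
\sum_{i,t}E\{a_{i,t}\}\le\tfrac{10}{9}mKn+o(n)
\end{equation}
and have the following property.

Let $\cA$ be a cut. Let $\Sigma_t$ be a positive definite matrix indexed by $\cT_t\cap\cA$ and determined by $(\bH(t),\cT_t)$. For $i\notin\cA\cup\cT_t$, put $\kappa_{i,t}=g_{i,t}\Sigma_tg_{i,t}^*$, where $g_{i,t}$ is the row vector $(h_{ij}(t))_{j\in\cT_t\cap\cA}$. Put $\kappa_{i,t}=0$ for all other $i$. If all $\kappa_{i,t}\le1/3$, then
\begin{align}
nR\le\sum_{t=1}^nE\Big\{&\log\det(\bI+m\Sigma_t^{-1})+2\sum_i\kappa_{i,t}a_{i,t}\Big\}\nonumber\\
&+\tfrac{10}{9}\delta mn+o(n).\label{eq:main}
\end{align}
Neither the $a_{i,t}$ nor the $o(n)$ terms depend on $\cA$ or $\Sigma_t$.
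\end{theorem}
\begin{proof}
See Appendix~\ref{a:main}.
\end{proof}

\begin{remark}
Informally, $a_{i,t}$ is the information that node $i$ ever discloses about its noise in slot $t$. Disclosure takes air time, so all nodes share the single budget \eqref{eq:budget}. The difficulty is that a transmission heard by $N$ nodes leaves up to about $\log(NS(t))$ nats in the network, and later transmissions can bring any of it to light. The proof shows that only about $L$ nats per transmission need to be counted.
\end{remark}

\section{One Transmitter per Slot}\label{s:one}
The following theorem determines the worst-case loss of buffer-aided DF relaying up to an additive constant.

\begin{theorem}\label{th:df}
Let $m=1$. Every network satisfies
\begin{equation}\label{eq:df}
\RBA\le C\le\RBA+\log(L+5)+6 .
\end{equation}
For every $L\ge2$, there is a network with this value of $L$ for which
\begin{equation}\label{eq:tight}
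C\ge\RBA+\log L-3/2 .
\end{equation}
\end{theorem}
\begin{proof}
See Appendices~\ref{a:df} and \ref{a:tight}.
\end{proof}

\begin{remark}
Combining the observations of $k$ equally strong relays gains about $\log k$ nats per slot, and forwarding them costs about $k$ nats per slot. The links can pay for $k$ of order $L$. This is the origin of \eqref{eq:tight}. By \eqref{eq:df}, no arrangement of clusters, feedback links, or in-network computation gains more, apart from a constant.
\end{remark}

Under time division, long routes have small rates, and an additive bound says little about them. The same proof bounds the relative loss.

\begin{corollary}\label{co:rel}
Let $m=1$ and let the gains be constant. Suppose that every nonzero link has $\log(1+|h_{ij}|^2)\ge\ell>0$ and that there is a path of $d$ hops from $\cS$ to $\cD$. Then
\begin{equation}
C\le\RBA\Big(1+\frac{\log(L+\log d+5)+6}{\ell}\Big).
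\end{equation}
\end{corollary}
\begin{proof}
Let $\theta$ attain the minimum in \eqref{eq:dual}. The policy that always uses one link shows that $(\theta_j-\theta_i)\ell\le\RBA$ whenever $h_{ij}\ne0$. Hence \eqref{eq:scaled} in Appendix~\ref{a:df} holds with $\delta=\min\{1,\RBA/\ell\}$. Time sharing along the path gives $\RBA\ge\ell/d$, so $\delta\ge1/d$.
\end{proof}

\section{Several Transmitters per Slot}\label{s:many}
We now allow any $m$. The case $m=2$ includes protocols in which a relay transmits at the same time as the source \cite{IKS}, with the resulting interference. Define
\begin{equation}
f(\cA,\cT,\bH)=\log\max_{\mathcal I,\mathcal J}|\det\bH_{\mathcal I,\mathcal J}|^2 .
\end{equation}
The maximum is over $\mathcal J\subset\cT\cap\cA$ and $\mathcal I\subset(\cA\cup\cT)^c$ with $|\mathcal I|=|\mathcal J|$, and the empty determinant equals one. Let
\begin{equation}
\hat C=\sup_\sigma\min_\cA E\{f(\cA,\cT,\bH)\},
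\end{equation}
where the policy selects a set $\cT$ of at most $m$ transmitters.

\begin{theorem}\label{th:m}
Every network satisfies
\begin{equation}\label{eq:m}
|C-\hat C|\le m\big[\log\big(m^2(L+8m)\big)+4\big].
\end{equation}
The lower bound on $C$ is achieved by Benchmark 2 with at most $m^2(1+\log(mS(t)))$ receivers in slot $t$.
\end{theorem}
\begin{proof}
See Appendix~\ref{a:m}.
\end{proof}

\begin{remark}
By the Cauchy--Binet formula, the usual cut value $\log\det(\bI+\bH\bH^*)$ is the logarithm of the sum of all squared minors across the cut. Their number can be of order $N^m$. Theorem~\ref{th:m} says that, up to its gap, only the largest minor counts.
\end{remark}

\begin{corollary}\label{co:ml}
Let $m=1$ and $h_{\cD\cS}=0$. Suppose that the joint law of the source-relay and relay-destination gains is invariant under permutations of the relays. All other links are arbitrary. Let $R_{\rm ML}$ be the best DF rate when each slot uses only the strongest source-relay link or only the strongest relay-destination link. Then
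\[
C\le R_{\rm ML}+\log(L+8)+4 .
\]
\end{corollary}
\begin{proof}
Let $s_1$ and $s_2$ be the largest SNRs of the two hops. Given a policy, let $\alpha$ be the probability that it selects the source, conditioned on $(s_1,s_2)$. The cuts $\{\cS\}$ and $\{\cD\}^c$ have values at most $E\{\alpha\log(1+s_1)\}$ and $E\{(1-\alpha)\log(1+s_2)\}$. Now use the strongest link of the first hop with probability $\alpha$ and that of the second hop otherwise, breaking ties uniformly. By symmetry, every relay obtains an equal share of both rates, so their minimum is achieved. Thus $\hat C\le R_{\rm ML}$, and Theorem~\ref{th:m} applies.
\end{proof}

\section{Examples}\label{s:ex}
\subsection{The Half-Duplex Loss with Many Relays}
Let $m=1$. Take $N_r$ relays and no direct link. All source-relay and relay-destination links have constant SNR $s$, and all other links have SNR at most $s$. Then $L=\log(1+s)$ and $R_{\rm ML}=L/2$. Corollary~\ref{co:ml} gives, for every $N_r$,
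\begin{equation}
L/2\le C\le L/2+\log(L+8)+4 .
\end{equation}
To evaluate the cut-set bound, give the source a fraction $\alpha$ of the slots and divide the rest equally among the relays. A cut with $k$ relays on the source side has value at least
\[
\alpha\log(1+(N_r-k)s)+(1-\alpha)kL/N_r .
\]
This is concave in $k$, so it is at least $\min\{\alpha\log(1+N_rs),(1-\alpha)L\}$. Letting $N_r\to\infty$ and then $\alpha\to0$ shows that the cut-set bound approaches $L$. At high SNR it is therefore about twice the capacity, and Theorems~\ref{th:df} and \ref{th:m} cannot be derived from it.

\subsection{Rayleigh Fading}
With fading, $N$ can affect $L$ through the largest gain. Suppose that each $|h_{ij}|^2$ is exponential with mean at most $\Omega$, with any dependence between links. Integrating the union bound gives $E\{\max|h_{ij}|^2\}\le\Omega(1+2\log N)$. By Jensen's inequality and \eqref{eq:df}, for $m=1$,
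\[
C-\RBA\le\log\big(5+\log(1+\Omega+2\Omega\log N)\big)+6 .
\]
For fixed $\Omega$, this grows like $\log\log\log N$, compared with $\log N$ for the earlier gap.

\section{Conclusions}\label{s:con}
When one node transmits at a time, decoding, buffering, and adaptive link selection lose at most $\log L+O(1)$ nats against any cooperative strategy, and this is tight. With $m$ transmitters, the capacity is approximately a minimum cut of strongest subchannels. Neither statement depends on the size or topology of the network.

The constants are not optimized, and the bounds are informative mainly at high SNR. When $N$ is small compared with $L$, the earlier $O(m\log N)$ approximation of capacity remains the better one. Our results do not address delay constraints or data-dependent schedules, and they give no improvement when a constant fraction of the nodes transmit together.

\appendix
\subsection{Proof of Theorem~\ref{th:main}}\label{a:main}
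Let $\gamma_1=\CN(0,1)$ and $(T_\rho g)(\xi)=E\{g(\rho\xi+\sqrt{1-\rho^2}\,\zeta)\}$ with $\zeta\sim\gamma_1$. Borell's inequality \cite{Borell} (see also \cite{LO}) states that, for bounded $g\ge0$, $0\le\rho<1$, and $r=1-\rho^2$,
\begin{equation}\label{eq:borell}
\int\log T_\rho g\,d\gamma_1\ge\frac1r\log\int g^r\,d\gamma_1 .
\end{equation}
We need a version with a different $\rho$ in each coordinate. Entropic forms of this kind are known \cite{BN}, and we include the short proof.

\begin{lemma}\label{le:rhc}
Let $\gamma=\gamma_1^{\otimes k}$, let $F\ge0$ be bounded with $q=\int F\,d\gamma>0$, and put $\nu=F\gamma/q$. Let $D(\nu\|\gamma)=\sum_ta_t$ be the chain-rule decomposition over the coordinates. If $T$ applies $T_{\rho_t}$ to coordinate $t$ for every $t$, then
\[
\int\log TF\,d\gamma\ge\log q-\sum_t\frac{\rho_t^2}{1-\rho_t^2}\,a_t .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:borell} and the Gibbs variational principle, for every law $\mu$ with $D(\mu\|\gamma_1)<\infty$,
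\begin{equation}\label{eq:gibbs}
\int\log T_\rho g\,d\gamma_1\ge\int\log g\,d\mu-\frac{D(\mu\|\gamma_1)}{1-\rho^2}.
\end{equation}
Let $y\sim\nu$ and $\xi\sim\gamma$ be independent. Let $F_t$ be $F$ with the operators applied only to the coordinates after $t$, and put
\[
\psi_t=E\{\log F_t(y_1,\dots,y_t,\xi_{t+1},\dots,\xi_k)\}.
\]
Apply \eqref{eq:gibbs} to coordinate $t$ of $F_t$, with $\mu$ the law of $y_t$ given $y_1,\dots,y_{t-1}$. This gives $\psi_{t-1}\ge\psi_t-a_t/(1-\rho_t^2)$. Finally, $\psi_0=\int\log TF\,d\gamma$ and $\psi_k=\log q+\sum_ta_t$.
\end{proof}

Until stated otherwise, we condition on $\cE$. The gains, schedule, and encoders are then deterministic. Write $P_{j,t}$ for the conditional mean of $|X_j(t)|^2$, and $\varphi_w$ for the $\CN(0,w)$ density.

\emph{Step 1: The record and the proxy network.}
Put
\[
\beta_t=\frac1{mS(t)},\qquad \eta_{i,t}=\beta_t\sum_{j\in\cT_t}|h_{ij}(t)|^2\le1 .
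\]
Fix $0<\eps<1$. For $j\in\cT_t$, let $U_j(t)$ be $X_j(t)$ plus independent $\CN(0,\eps\beta_t)$ noise. The \emph{record} $U$ consists of all these entries together with $\hat M$. No node sees the record. Let $\mathsf P_\eps(u|M)$ be its density, with respect to Lebesgue measure on the entries and counting measure on $\hat M$.

The \emph{proxy network} uses the same encoders and decoder and forms its record in the same way. However, each listener receives
\begin{equation}\label{eq:proxy}
Y_i(t)=\sum_{j\in\cT_t}h_{ij}(t)U_j(t)+\sqrt{1-\eps\eta_{i,t}}\,Z_i(t).
\end{equation}
Let $\mathsf Q_\eps(u|M)$ be the density of its record. For an observation sequence $y$ of node $i$, let $x_i(t;y)$ be the symbols that the node sends, and put
\[
F_i(u,y)=\prod_{t:\,i\in\cT_t}\varphi_{\eps\beta_t}\big(u_i(t)-x_i(t;y)\big).
\]
For $i=\cD$, multiply this by the indicator that the decoder maps $y$ to the estimate listed in $u$. Only $F_\cS$ depends on $M$. We have
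\[
F_i\le\Phi_i:=\prod_{t:\,i\in\cT_t}(\pi\eps\beta_t)^{-1}.
\]
Let $\gamma_{i,u}$ be the product Gaussian law on $y$ with means $\sum_jh_{ij}(t)u_j(t)$ and variances $1-\eps\eta_{i,t}$. Multiplying the conditional densities in time order and grouping them by node gives
\begin{equation}\label{eq:product}
\mathsf Q_\eps(u|M)=\prod_iq_i(u),\quad q_i(u)=\int F_i(u,\cdot)\,d\gamma_{i,u}.
\end{equation}

All expectations below refer to the true network. Define
\[
D(\eps)=E\Big\{\log\frac{\mathsf P_\eps(U|M)}{\mathsf Q_\eps(U|M)}\Big\}.
\]
Given the past, the entries $U(t)$ have the same law in both networks. Given also $U(t)$, the observations in slot $t$ are independent Gaussians in both. For listener $i$, the mean divergence between the two Gaussians is
\[
\log(1-\eps\eta_{i,t})+\frac{2\eps\eta_{i,t}}{1-\eps\eta_{i,t}}\le\frac{2\eps}{1-\eps}.
\]
By the chain rule and data processing,
\begin{equation}\label{eq:start}
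D(\eps)\le2nN\eps/(1-\eps).
\end{equation}
We use this only to see that $D(\eps)$ is finite and tends to zero as $\eps\to0$.

Let $\nu_{i,u}=F_i\gamma_{i,u}/q_i(u)$, and decompose
\[
D(\nu_{i,u}\|\gamma_{i,u})=\sum_ta_{i,t}(u)
\]
by the chain rule over the slots in which $i$ listens. Put $a_{i,t}=E\{a_{i,t}(U)\}$ for these slots, and $a_{i,t}=0$ for the others. The divergence above is at most $\log(\Phi_i/q_i(u))$. Therefore, by \eqref{eq:product},
\begin{align}
\sum_{i,t}a_{i,t}&\le D(\eps)+E\Big\{\log\frac{\prod_i\Phi_i}{\mathsf P_\eps(U|M)}\Big\}\nonumber\\
&\le D(\eps)+\Lambda(\eps),\label{eq:suma}
\end{align}
where the Gaussian bound on the entropy of each entry gives
\[
\Lambda(\eps)=H(\hat M|M)+\sum_t\sum_{j\in\cT_t}\Big[1+\log\Big(1+\frac{P_{j,t}}{\eps\beta_t}\Big)\Big].
\]

\emph{Step 2: Blurring the record.}
Let $W(t)$ be centered circular Gaussian vectors indexed by $\cT_t$, possibly degenerate. They are independent over $t$ and of all other noise and of $M$. Let $U'$ consist of the vectors $U(t)+W(t)$ and $\hat M$. Fix a set $\cB$ of nodes. For a listener $i\in\cB$, let $\kappa_{i,t}$ be the variance of $\sum_jh_{ij}(t)W_j(t)$, and assume $\eps\eta_{i,t}+\kappa_{i,t}<1$. Modify the proxy network so that the listeners in $\cB$ receive
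\[
\sum_{j\in\cT_t}h_{ij}(t)U'_j(t)+\sqrt{1-\eps\eta_{i,t}-\kappa_{i,t}}\,Z_i(t),
\]
while the others still receive \eqref{eq:proxy}. Call its law $\mathsf Q'$. Let $D'$ be the divergence of the true law of $U'$ from its law under $\mathsf Q'$, conditioned on $M$. We claim that
\begin{equation}\label{eq:blur}
D'\le D(\eps)+\sum_{i\in\cB}\sum_t\frac{\kappa_{i,t}\,a_{i,t}}{1-\eps\eta_{i,t}-\kappa_{i,t}}.
\end{equation}

By data processing, it suffices to bound the divergence for the pair $(U,W)$. Take densities relative to the Gaussian law of $W$. In the true network, the density of the pair is $\mathsf P_\eps(u|M)$. Under $\mathsf Q'$, it is the product \eqref{eq:product} with $q_i(u)$ replaced, for $i\in\cB$, by
\[
q_i'(u,w)=\int F_i(u,\cdot)\,d\gamma'_{i,u,w}.
\]
Here $\gamma'_{i,u,w}$ has means $\sum_jh_{ij}(t)(u_j(t)+w_j(t))$ and variances $1-\eps\eta_{i,t}-\kappa_{i,t}$. The divergence for the pair is thus
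\[
D(\eps)+\sum_{i\in\cB}E\{\log q_i(U)-\log q_i'(U,W)\}.
\]
In the true network, $W$ is independent of $(M,U)$. Fix $M$, $u$, and $i$, and change coordinates so that $\gamma_{i,u}$ is standard. Then $q_i'(u,W)$ is $TF_i$ evaluated at a standard Gaussian vector, with $\rho_t^2=\kappa_{i,t}/(1-\eps\eta_{i,t})$. Lemma~\ref{le:rhc} gives \eqref{eq:blur}. The same $W$ enters every $q_i'$, but this is harmless, because the logarithm of the product is a sum.

\emph{Step 3: Integrating over the resolution.}
Let $\eps<\eps'<1$. Apply Step 2 with $\cB$ equal to the set of all nodes and with $W(t)$ of covariance $(\eps'-\eps)\beta_t\bI$. Then $\kappa_{i,t}=(\eps'-\eps)\eta_{i,t}$. Moreover, $U'$ is the record at level $\eps'$, and $\mathsf Q'$ is the proxy network at level $\eps'$. Hence $D'=D(\eps')$, and \eqref{eq:suma} and \eqref{eq:blur} give
\[
D(\eps')\le D(\eps)+\frac{\eps'-\eps}{1-\eps'}\big(D(\eps)+\Lambda(\eps)\big).
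\]
Equivalently,
\[
(1-\eps')D(\eps')\le(1-\eps)D(\eps)+(\eps'-\eps)\Lambda(\eps).
\]
Sum this over finer and finer partitions of an interval $[\eps_0,\eps]$, and then let $\eps_0\to0$ using \eqref{eq:start}. We obtain
\begin{equation}\label{eq:flow}
(1-\eps)D(\eps)\le\int_0^\eps\Lambda(x)\,dx .
\end{equation}
The number of nodes has disappeared.

Now average over $\cE$. Fano's inequality gives $H(\hat M|M,\cE)=o(n)$. By \eqref{eq:power}, Jensen's inequality, and $S(t)\ge1$,
\[
E\{\Lambda(x)\}\le nm\,[1+L+\log(1+m/x)]+o(n),
\]
with $o(n)$ independent of $x$. Also,
\[
\int_0^\eps\log(1+m/x)\,dx\le\eps[1+\log(1+m/\eps)].
\]
Choose $\eps=\delta/K\le1/8$, and put $L'=L+\log(1/\delta)$, so that $K=L'+8m$. Since
\[
\log(1+mK)\le2\log m+\log9+L'/9,
\]
we have
\[
2+L+\log(1+m/\eps)\le4.2+2(m-1)+\tfrac{10}9L'\le\tfrac{10}9(K-1).
\]
As $\eps/(1-\eps)\le\delta/(K-1)$, \eqref{eq:flow} yields
\begin{equation}\label{eq:Dfinal}
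E\{D(\eps)\}\le\tfrac{10}9\delta mn+o(n).
\end{equation}
We also have $E\{\Lambda(\eps)\}\le\tfrac{10}9(K-1)mn+o(n)$. With \eqref{eq:suma}, this proves \eqref{eq:budget}. No cut has been used so far.

\emph{Step 4: The cut.}
Condition on $\cE$ again. Apply Step 2 with $\cB=\cA^c$, where $W(t)$ has covariance $\Sigma_t$ on $\cT_t\cap\cA$ and vanishes on the other coordinates. Since $1-\eps-1/3>1/2$,
\begin{equation}\label{eq:Dcut}
D'\le D(\eps)+2\sum_{i,t}\kappa_{i,t}a_{i,t}.
\end{equation}
Under $\mathsf Q'$, the joint density of everything generated up to a given slot is a product of two factors. One involves only the entries of $U'$ and the observations of the nodes in $\cB$. The other involves only $M$, the entries of $U'$, and the unblurred entries and observations of the nodes in $\cA$. Hence, given the entries $U'^{\,t-1}$ of the first $t-1$ slots, the observations made by $\cB$ in those slots are independent of $M$.

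It follows that, under $\mathsf Q'$, the law of $U'_\cB(t)$ given $(U'^{\,t-1},M)$ does not depend on $M$. Neither does the law of $\hat M$ given $(U'^{\,n},M)$. A conditional mutual information is at most the conditional divergence from any law that does not depend on $M$. The chain rule for $D'$ therefore gives, in the true network,
\[
\sum_tI(M;U'_\cB(t)|U'^{\,t-1})+I(M;\hat M|U'^{\,n})\le D'.
\]
Consequently,
\begin{align*}
I(M;\hat M)&\le I(M;U')\\
&\le D'+\sum_tI(M;U'_\cA(t)|U'^{\,t-1},U'_\cB(t)).
\end{align*}
The vector $U'_\cA(t)$ is $X_\cA(t)$ plus fresh Gaussian noise of covariance at least $\Sigma_t$. The $t$th term of the last sum is thus at most
\[
\log\det\big(\bI+\Sigma_t^{-1}E\{X_\cA(t)X_\cA(t)^*|\cE\}\big).
\]
Given only the gains and the schedule, the second moment matrix of $X_\cA(t)$ has trace at most $m$ by \eqref{eq:power}, so it is at most $m\bI$. Average over $\cE$ and use the concavity of $\log\det$. Then \eqref{eq:Dfinal}, \eqref{eq:Dcut}, and Fano's inequality $nR\le I(M;\hat M|\cE)+o(n)$ give \eqref{eq:main}. \hfill$\square$

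\subsection{Proof of the Upper Bound in Theorem~\ref{th:df}}\label{a:df}
Let $\theta$ attain the minimum in \eqref{eq:dual}. Let $0<\delta\le1$ be such that $h_{ij}=0$ almost surely whenever $\theta_j-\theta_i>\delta$. With $L'=L+\log(1/\delta)$, we prove
\begin{equation}\label{eq:scaled}
C\le\RBA+\delta\,[\log(L'+5)+6].
\end{equation}
The choice $\delta=1$ is always allowed and gives \eqref{eq:df}.

Consider a slot with transmitter $j$, and write $s_i=|h_{ij}|^2$ and $k_i=\lfloor\log(1+s_i)\rfloor$. For $v$ in the window $[(\theta_j-\delta)^+,\theta_j)$, define the level
\[
k(v)=\max\{k_i:\theta_i\le v\}.
\]
The maximum exists because $\theta_\cD=0$. Let $\delta p_k$ be the length of the set on which $k(v)=k$. Then $\sum_kp_k\le1$, and at most $1+\log S$ of the $p_k$ are positive. Sums over levels below run over these only. Put
\[
x_k=k+\log p_k,\qquad \Psi=\sum_kp_kx_k .
\]
We compare both the capacity and the DF rate with $\Psi$.

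\emph{Step 1: The converse.}
Apply Theorem~\ref{th:main} with $K=L'+8$ to each cut $\cA_v$. For $v$ in the window, take $\Sigma_t=1/\tau(v)$ with
\[
\tau(v)=e^{k+1}(3+4Kp_k),\qquad k=k(v).
\]
For $v$ below the window, no node outside $\cA_v$ hears $j$. We let $\Sigma_t\to\infty$, and the slot contributes nothing to the sum in \eqref{eq:main}. For $v\ge\theta_j$, it contributes nothing because $j\notin\cA_v$.

If $v$ is in the window and $\theta_i\le v$, then $k(v)\ge k_i$ and $s_i<e^{k_i+1}$. Hence $\kappa_{i,t}(v)=s_i/\tau(v)\le1/3$, and
\begin{equation}\label{eq:kint}
\int_0^1\kappa_{i,t}(v)\,dv\le\sum_{k\ge k_i}\delta p_k\frac{e^{k_i-k}}{4Kp_k}\le\frac{\delta e}{4K(e-1)}.
\end{equation}
Next, $1+\tau(v)\le e^{k+1}p_k(4K+3.38/p_k)$. Integrating over the window and using Jensen's inequality,
\begin{align*}
&\int\log(1+\tau(v))\,dv\\
&\quad\le\delta\big[\Psi+1+\log\big(4K+3.38(1+\log S)\big)\big].
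\end{align*}
The mean of the last logarithm is at most
\[
\log(7.38L'+35.38)\le\log(L'+5)+2 .
\]
Integrate \eqref{eq:main} over $v\in[0,1)$ and divide by $n$. The $a_{i,t}$ do not depend on $v$. By \eqref{eq:budget} and \eqref{eq:kint}, the remaining terms contribute at most $\frac{10}9\delta\big(1+\frac{e}{2(e-1)}\big)<2\delta$, apart from $o(1)$. Thus
\begin{equation}\label{eq:conv}
R\le\delta\,[E\{\Psi\}+\log(L'+5)+5]+o(1).
\end{equation}
Here the mean refers to the gains and the transmitter in a uniformly chosen slot, with $\Psi=0$ in idle slots. The conditional law of this transmitter given the gains is a selection policy.

\emph{Step 2: A matching DF policy.}
Use this selection policy, and allocate power as follows. For $0<x<\max_kx_k$, let $l(x)$ be the smallest $k$ with $x_k>x$. Note that $l(x)\ge1$. Give the power level $z=e^{-x}$ to the node $i$ of least potential among those with $k_i\ge l(x)$. Break ties in favor of the strongest node, and then by index.

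As $x$ increases, the chosen node stays the same or is replaced by a stronger one. The allocation is therefore admissible in Benchmark 1. The chosen node satisfies
\[
\theta_j-\theta_i=\delta\sum_{k\ge l(x)}p_k .
\]
By \eqref{eq:layer}, its rate per unit of $x$ is
\[
\frac{s_i}{s_i+e^x}\ge1-\frac{e^x}{1+s_i}\ge1-e^{x-l(x)} .
\]
The product of these two quantities is at least
\[
\delta\Big[\sum_{k\ge l(x)}p_k-e^{x-l(x)}\Big]\ge\delta\sum_{k:\,x_k>x}\big(p_k-e^{x-k}\big).
\]
Integrate over $x$ and use $\int_{-\infty}^{x_k}e^{x-k}dx=p_k$. This gives
\[
\sum_i(\theta_j-\theta_i)^+r_{ij}\ge\delta\sum_kp_k(x_k^+-1)\ge\delta(\Psi-1).
\]
By the choice of $\theta$, the mean of the left side is at most $\RBA$. Hence $\delta E\{\Psi\}\le\RBA+\delta$, and \eqref{eq:conv} proves \eqref{eq:scaled}. \hfill$\square$

\subsection{Proof of the Lower Bound in Theorem~\ref{th:df}}\label{a:tight}
Take $N_r=\lfloor(L-\log2)/\log3\rfloor\ge1$ relays, each with a constant unit gain from the source. With probability $\alpha$, all relay-destination links have SNR $e^x-1$, and otherwise they are all zero. There are no other links. Choose $x$ so that
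\[
\alpha x+(1-\alpha)\log2=L .
\]
Then $E\{\log S\}=L$. The cut $\{\cS\}$ shows that $\RBA\le\log2$.

Apply Lemma~\ref{le:nnc} with $\omega=1$. When the second hop is off, the source transmits and all relays are selected as receivers. When it is on, a uniformly chosen relay transmits to the destination. The second hop then carries
\[
\alpha\log\frac{1+e^x}{2}\ge L-\log2\ge N_r\log3 .
\]
A cut with $k$ relays on the source side therefore has value at least
\begin{align*}
&(1-\alpha)\Big[\log\Big(1+\frac{N_r-k}2\Big)-k\log2\Big]+k\log3\\
&\quad\ge(1-\alpha)\log(1+N_r/2),
\end{align*}
where we used $(3/2)^k\ge1+k/2$. As $\alpha\to0$, the resulting lower bound on $C-\RBA$ tends to
\[
\log\frac{N_r+2}4>\log L-\log(4\log3)>\log L-\frac32 .
\]
Any sufficiently small $\alpha$ gives \eqref{eq:tight}. \hfill$\square$

\subsection{Proof of Theorem~\ref{th:m}}\label{a:m}
Put $K=L+8m$.

\emph{Upper bound.}
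Fix a cut $\cA$ and a slot with $k=|\cT_t\cap\cA|\ge1$. We use the maximum-volume construction of a barycentric spanner \cite{AK}. Consider the row vectors $g_{i,t}$, $i\notin\cA\cup\cT_t$, together with the $k$ unit vectors. Let $\bV$ consist of $k$ of these rows, chosen to maximize $|\det\bV|$. Expanding along the unit rows shows that
\[
\log|\det\bV|^2=f(\cA,\cT_t,\bH(t)).
\]
By Cramer's rule, each of the rows can be written as $g=c\bV$ with all $|c_l|\le1$. Hence $g(\bV^*\bV)^{-1}g^*\le m$. Applied to the unit rows, this bounds the trace of $(\bV^*\bV)^{-1}$ by $m^2$.

Take $\Sigma_t=(mK\bV^*\bV)^{-1}$. Then $\kappa_{i,t}\le1/K$ and $\Sigma_t\preceq(m/K)\bI$, so
\begin{align*}
\log\det(\bI+m\Sigma_t^{-1})&=\log\det\Sigma_t^{-1}+\log\det(\Sigma_t+m\bI)\\
&\le f+m\log\big(m^2(K+1)\big).
\end{align*}
Theorem~\ref{th:main} with $\delta=1$ gives
\[
R\le E\{f\}+m\log\big(m^2(K+1)\big)+\tfrac{10}3m+o(1).
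\]
The mean refers to a uniformly chosen slot, which defines the same policy for every cut. Minimize over the cuts and use $\log(9/8)+10/3<4$.

\emph{Lower bound.}
Put $\omega=m(1+L+\log m)$. Let $\theta$ attain the minimum in \eqref{eq:minimax} for the function \eqref{eq:nnc}. Take any policy for $\cT$. Given $\bH$ and $\cT$, we choose the receivers as follows.

As $v$ increases, $\cT\cap\cA_v$ takes at most $m$ nonempty values, each on an interval. On such an interval the available receivers only increase, so $f(v):=f(\cA_v,\cT,\bH)$ is a nondecreasing, right-continuous step function. By Hadamard's inequality, $0\le f(v)\le m\log(mS)$. For each interval and each value of $\lfloor f(v)/m\rfloor$, take the first $v$ at which that value occurs, and add to $\cR$ the receivers of a maximizing minor at that $v$. Then
\[
|\cR|\le m^2(1+\log(mS)).
\]
For every $v$, the matrix $\bH_{\cA_v}$ has a minor, possibly empty, of order at most $m$ and squared modulus at least $e^{f(v)-m}$. By the Cauchy--Binet formula,
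\[
\log\det\Big(\bI+\frac{\bH_{\cA_v}\bH_{\cA_v}^*}{1+\omega}\Big)\ge f(v)-m-m\log(1+\omega).
\]
The subtracted term in \eqref{eq:nnc} has mean at most $E\{|\cR|\}/\omega\le m$. Lemmas~\ref{le:minimax} and \ref{le:nnc} now give
\begin{align*}
C&\ge\int_0^1E\{f(v)\}\,dv-2m-m\log(1+\omega)\\
&\ge\min_\cA E\{f(\cA,\cT,\bH)\}-m[\log(mK)+2].
\end{align*}
Taking the supremum over the policies for $\cT$ completes the proof. \hfill$\square$

\end{document}
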